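\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\title{One Division Can Nearly Halve the Complexity\\
of Bilinear Forms over $\mathbb F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that Strassen's theorem that divisions do not help to compute
  quadratic forms fails over every finite field. For every $q$ and every
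  $\eps>0$, there is a system of bilinear forms over $\mathbb F_q$ for which
  division-free algorithms need at least $2-\eps$ times as many nonscalar
  operations as an algorithm with one division. We also show that the least
  degree of a useful polynomial divisor is exactly $q$. Our algorithms
  interpolate at points that depend on an input variable. The systems are
  random restrictions of sums of correlation maps, with so few variables
  that multiplying by these points costs almost nothing. The main tool is a
  sampling result for tensor rank, which shows that the restriction
  preserves the lower bounds available over a finite field.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a finite system $T$ of quadratic forms over a field $\F$, let $\LL(T)$
denote its nonscalar complexity. This is the least length of an
\emph{algorithm} for $T$: a sequence of rational functions, each the product
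or quotient of two $\F$-linear combinations of $1$, the variables, and
earlier members, such that every form in $T$ is a linear combination of the
same kind~\cite[Ch.~4]{bcs}. Let $\QQ(T)$ be the least length of an algorithm
without divisions. Then $\LL(T)\le\QQ(T)$, with equality when $\F$ is
infinite. Whether equality also holds over finite fields has been open since
that theorem was proved in 1973.

\subsection{Previous work}
Winograd~\cite{winograd} observed that division-free algorithms can be taken
to be quadratic. That is, $\QQ(T)$ is the least number of products of two
linear forms whose span contains $T$. Strassen~\cite{strassen} proved
$\LL(T)=\QQ(T)$ over infinite fields by expanding an algorithm in power
series around a point where none of its divisors vanishes. This is the step
that reduces the nonscalar complexity of a bilinear map to a problem of
multilinear algebra.

Over $\F_q$ there may be no such point. One can still eliminate divisions by
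working in an extension field and simulating its arithmetic, as Hrube\v s and
Yehudayoff~\cite{hy} do for circuits of polynomial degree, but the simulation
increases the number of products.

The question matters because many lower bounds use the finiteness of the
field. Examples are those of Hopcroft and Kerr~\cite{hk} and
Shpilka~\cite{shpilka} for matrix multiplication, and of Brown and
Dobkin~\cite{bd} for polynomial multiplication. They are proved for bilinear
or quadratic algorithms, and an analogue of Strassen's theorem would extend
every bound for quadratic algorithms to arbitrary ones. Kaminski and
Bshouty~\cite{kb}, who note that no analogue is known, proved that quadratic
algorithms need $3n-o(n)$ products to multiply polynomials of degree $n$ over
a finite field. They later extended this particular bound to algorithms with
divisions by a separate argument~\cite{bk}. We know of no earlier system for
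which $\LL$ and $\QQ$ differ even by one.

\subsection{Our results}
We answer the question negatively for every finite field. The gap is a
constant factor independent of $q$, and it occurs for a bounded number of
bilinear forms in variables $x_1,\dots,x_n$ and $y_1,\dots,y_n$.

\begin{theorem}\label{thm:main}
  For every prime power $q$ and every $\eps>0$ there is an integer $c$ such
  that, for all sufficiently large $n$, some nonzero bilinear map
  $T:\F_q^n\times\F_q^n\to\F_q^c$ satisfies
  \[
    \QQ(T)\ge(2-\eps)\,\LL(T).
  \]
  The saving is achieved by an algorithm with a single division, by a
  polynomial in $x_1$ that depends only on $q$ and $\eps$.
\end{theorem}

The second theorem locates the degree at which division starts to help.

\begin{theorem}\label{thm:degree}
  Let the ground field be $\F_q$.
  \begin{enumerate}
    \item Suppose that the divisors in an algorithm for a system $T$ of
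      quadratic forms are polynomials whose degrees sum to less than $q$.
      Then its length is at least $\QQ(T)$.
    \item For every $\eps>0$ there are a bilinear map $T$ and an algorithm
      for it of length $\ell$, with a single division by $x_1^q-x_1$, such
      that
      \[
        \QQ(T)\ge\Bigl(\frac{q^2+q}{q^2+1}-\eps\Bigr)\ell.
      \]
  \end{enumerate}
\end{theorem}
The first part is a direct consequence of Strassen's argument, and the second
shows that it is sharp.

\paragraph{The approach.}
Evaluation and interpolation are efficient over $\F_q(t)$, which has
infinitely many points, and less efficient over $\F_q$. An algorithm with
division can use its own input $x_1$ as $t$. The difficulty is that
multiplications by $t$ are then counted, at a cost proportional to the number
of inputs and outputs. For the usual examples this outweighs the saving.

We therefore take many copies of one example, add their outputs in groups,
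and replace their inputs by random linear forms in far fewer variables. This
makes the multiplications by $t$ negligible. It remains to show that the
substitution does not make the division-free problem easier. We prove that a
short tensor decomposition of a random restriction extends to nearly all of
the original tensor.

\paragraph{Earlier ideas and new ones.}
Evaluation at polynomials in an indeterminate is a familiar device in
Toom--Cook multiplication of binary polynomials~\cite{bodrato,bgtz}. Our
rank bound for the unrestricted tensor follows Kaminski and
Bshouty~\cite{kb} in sorting linear functionals by their Hankel matrices and
linear recurrences. We need a bound that adds over copies, and give a
complete proof. For Theorem~\ref{thm:degree} we instead count the terms
killed by each restriction, using the capacity inequality as stated by
Wang~\cite[Lemma~2.1]{wang}, who attributes it to D'Ambrosio.

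The new ingredients are the sampling result,
Proposition~\ref{prop:sampling}, and its use to pay for nonconstant
interpolation points. Its proof adapts to subspaces the fingerprint method of
Kleitman and Winston~\cite{kw}, which Blais and Seth~\cite{bs} applied to
random samples of graphs. Restrictions of high-rank tensors to subsets of
coordinates were studied by Karam~\cite{karam} and by Bri\"et and
Castro-Silva~\cite{bc}. Here we need to keep almost all of the rank while
keeping only a small fraction of the dimension.

\paragraph{Organization.}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two propositions
on tensor rank, which are proved in Section~\ref{sec:rank}.
Section~\ref{sec:degree} proves Theorem~\ref{thm:degree}, and
Section~\ref{sec:limits} discusses the scope of the results.
Appendix~\ref{app:bounded} contains a lemma on spaces of linear maps, and
Appendix~\ref{app:strassen} recalls Strassen's argument in the form we use.

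\section{Proof overview:
\texorpdfstring{$\QQ(T)\ge(2-\eps)\LL(T)$}{Q(T) is at least (2-epsilon)L(T)}}
\label{sec:main}

From now on $\F=\F_q$. The \emph{rank} $\R(S)$ of a bilinear map
$S:X\times Y\to C$ is the least $r$ for which
$S(x,y)=\sum_{s=1}^r a_s(x)b_s(y)w_s$ with $a_s\in X^*$, $b_s\in Y^*$, and
$w_s\in C$. Ranks are always taken over $\F$.

\subsection{Correlation is cheaper with a parameter}

Let $P_k$ be the space of polynomials in $\F[z]$ of degree less than $k$. Fix
positive integers $\gamma,k$ and put $K=k+\gamma-1$. The \emph{correlation
map} is
\[
  \tau:P_k\times P_K^*\to P_\gamma^*,\qquad
  \tau(g,\phi)(f)=\phi(fg).
\]
In monomial coordinates it consists of the forms
$\sum_{i=0}^{k-1}g_i\phi_{i+a}$, for $0\le a<\gamma$.

Call a nonzero $\Delta\in\F[t]$ a \emph{denominator} for $\tau$ if, for some
$\rho\ge1$, there is an identity
\begin{equation}\label{eq:scheme}
  \Delta(t)^\rho\,\tau(g,\phi)
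  =\sum_{\nu=1}^K a_\nu(t,g)\,b_\nu(t,\phi)\,w_\nu(t).
\end{equation}
Here $a_\nu$ and $b_\nu$ are linear forms in $g$ and $\phi$, respectively,
with coefficients in $\F[t]$, and $w_\nu\in\F[t]\otimes P_\gamma^*$.

\begin{lemma}[interpolation]\label{lem:interpolation}
  Every correlation map has a denominator.
\end{lemma}
\begin{proof}
  Take the points $\zeta_\nu=t^\nu$, for $1\le\nu\le K$, with Lagrange
  polynomials $\Lambda_\nu\in\F(t)[z]$. If
  $\Delta=\prod_{\nu<\nu'}(\zeta_\nu-\zeta_{\nu'})$, then
  $\Delta\Lambda_\nu\in\F[t][z]$. Extend $\phi$ linearly over $\F[t]$. Since
  $\deg(fg)<K$,
  \[
    \Delta\,\phi(fg)
    =\sum_{\nu=1}^K g(\zeta_\nu)\,\phi(\Delta\Lambda_\nu)\,f(\zeta_\nu).
    \qedhere
  \]
\end{proof}

A quadratic algorithm may mix $g$ and $\phi$ in one linear form, so the
relevant lower bound concerns the polarization of $\tau$. Put
$V=P_k\oplus P_K^*$. For $v=(g_l,\phi_l)_{l\le M}$ and
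$v'=(g'_l,\phi'_l)_{l\le M}$ in $V^M$, define
\[
  S_M(v,v')=\sum_{l=1}^M\bigl(\tau(g_l,\phi'_l)+\tau(g'_l,\phi_l)\bigr)
  \in P_\gamma^*.
\]
Evaluating at $f\in P_\gamma$ gives a bilinear form $S_M^f$. Multiplication
by a nonzero polynomial is injective, so
\begin{equation}\label{eq:slice}
  \rank S_M^f=2kM\qquad(f\ne0).
\end{equation}

\begin{proposition}[rank over the ground field]\label{prop:hankel}
  For every $j\ge2$ there is a $\gamma$, depending only on $q$ and $j$, such
  that for all $k,M\ge1$,
  \[
    \R(S_M)\ge 2M\cdot\frac{2jk-K}{j+2}.
  \]
\end{proposition}

The proof is in Section~\ref{sec:hankel}. Each product in a quadratic
algorithm contributes two terms to the polarization. For large $j$ and still
larger $k$, one copy of $\tau$ therefore costs nearly $2K$ products over
$\F$, compared with $K$ in \eqref{eq:scheme}.

\subsection{Few variables make the parameter affordable}\label{sec:construction}

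Take $M=\mu m$ copies of $\tau$ on disjoint inputs, divide them into $\mu$
groups of size $m$, and add the outputs within each group. This gives a
bilinear map
\[
  \widehat\tau:(P_k)^M\times(P_K^*)^M\to C,\qquad
  C=(P_\gamma^*)^\mu,\qquad c=\dim C=\mu\gamma.
\]
Its polarization $\widehat S:X\times X\to C$, where $X=V^M$, is the direct
sum of $\mu$ copies of $S_m$. Given $v_1,\dots,v_n\in X$, write
$v_i=(G_i,H_i)$ with $G_i\in(P_k)^M$ and $H_i\in(P_K^*)^M$, and set
\begin{equation}\label{eq:T}
  T(x,y)=\widehat\tau\Bigl(\sum_{i=1}^n x_iG_i,\ \sum_{i=1}^n y_iH_i\Bigr).
\end{equation}
Fix an identity \eqref{eq:scheme}, and let $d\ge1$ bound the degrees in $t$
of $\Delta$ and of all $a_\nu,b_\nu,w_\nu$.

\begin{lemma}[one division]\label{lem:upper}
  The map $T$ has an algorithm of length at most $KM+2dn+c(d+1)+\rho$ whose
  only division is by $\Delta(x_1)$.
\end{lemma}
\begin{proof}
  Substitute the arguments of \eqref{eq:T} into \eqref{eq:scheme}, copy by
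  copy. The results are polynomial identities in $t,x,y$, so they remain true
  when $t=x_1$.

  Compute $t^ax_i$ and $t^ay_i$ for $1\le a\le d$ and $1\le i\le n$, using
  $2dn$ products. Now $\Delta(t)$ and all the factors $a_\nu,b_\nu$ are
  $\F$-linear combinations of available quantities. Compute the $KM$ products
  $a_\nu b_\nu$. Each coordinate of $\Delta^\rho T$ has the form
  $\sum_{a=0}^d t^a\Sigma_a$, where every $\Sigma_a$ is an $\F$-linear
  combination of these products. Horner's rule evaluates all $c$ coordinates
  with $cd$ products. Finally, compute $1/\Delta$, raise it to the power
  $\rho$, and multiply it into each coordinate. This takes at most $\rho+c$
  operations.
\end{proof}

For a bilinear map $S:X\times X\to C$ and vectors $v_1,\dots,v_{2p}\in X$,
the \emph{sample} of $S$ is the bilinear map $\F^p\times\F^p\to C$ whose value
on the $i$th and $j$th unit vectors is $S(v_i,v_{p+j})$.

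\begin{lemma}[polarization]\label{lem:polar}
  If $2p\le n$, the sample of $\widehat S$ at $v_1,\dots,v_{2p}$ has rank at
  most $2\QQ(T)$.
\end{lemma}
\begin{proof}
  Write $T=\sum_{s=1}^{\QQ(T)}u_su'_sw_s$ with linear forms $u_s,u'_s$ in
  $x,y$ and vectors $w_s\in C$; see Lemma~\ref{lem:strassen}. Set $y=x$, and
  let $u_{si},u'_{si}$ be the resulting coefficients of $x_i$. For $i\ne j$,
  the coefficient of $x_ix_j$ in $T(x,x)$ is
  \[
    \widehat S(v_i,v_j)=\sum_s(u_{si}u'_{sj}+u'_{si}u_{sj})\,w_s.
  \]
  Restrict to $i\le p<j\le2p$.
\end{proof}

\subsection{Random substitution keeps the lower bound}

The next proposition applies to any bilinear map over $\F_q$. It is proved in
Section~\ref{sec:sampling}.

\begin{proposition}[sampling]\label{prop:sampling}
  Let $S:X\times X\to C$ be bilinear, with $\dim C=c$, and let $r,h,p$ be
  positive integers. Put
  \[
    D=\dim X+r,\qquad \delta=1+\frac{rc+D^2/h+hD}{p}.
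  \]
  Choose $v_1,\dots,v_{2p}\in X$ independently and uniformly. With probability
  at least $1-q^{-p}$, the following implication holds. If the sample of $S$
  has rank at most $r$, then there are subspaces $X',Y'\subseteq X$ of
  codimension at most $\delta$, and $C_0\subseteq C$ of dimension at most
  $h^2$, such that the induced map $X'\times Y'\to C/C_0$ has rank at most
  $r$.
\end{proposition}

For our direct sum, the loss of these subspaces has little effect.

\begin{lemma}[restoring the inputs]\label{lem:restore}
  Let $X',Y'\subseteq X$ have codimension at most $\delta$, and let
  $\dim C_0\le h^2<\mu$. If the map $X'\times Y'\to C/C_0$ induced by
  $\widehat S$ has rank at most $r$, then
  \[
    \R\bigl(S_{(\mu-h^2)m}\bigr)\le r+2\gamma\delta.
  \]
\end{lemma}
\begin{proof}
  Choose complements of $X'$ and $Y'$ spanned by coordinate vectors of
  $X=V^M$. Decompose the two arguments accordingly as $v=v'+\xi$ and
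  $u=u'+\eta$. Then
  \[
    \widehat S(v,u)
    =\widehat S(v',u')+\widehat S(\xi,u)+\widehat S(v',\eta).
  \]
  Fixing either argument of $\widehat S$ to be a coordinate vector gives a
  linear map into one summand $P_\gamma^*$ of $C$, hence a map of rank at most
  $\gamma$. Each of the last two terms therefore has rank at most
  $\gamma\delta$. So $\widehat S$ modulo $C_0$ has rank at most
  $r+2\gamma\delta$ on all of $X\times X$.

  The space $C_0$ projects injectively onto some $\dim C_0$ coordinates of
  $C$. Discard $h^2$ groups that contain these coordinates, setting their
  inputs to zero. The sum of the other $\mu-h^2$ summands of $C$ meets $C_0$
  trivially. Hence there is a linear map $C/C_0\to P_\gamma^*$ that is the
  identity on each of them. Applying it leaves exactly $S_{(\mu-h^2)m}$.
  Neither step increases rank.
\end{proof}

Both theorems follow from the next statement.

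\begin{proposition}[transfer]\label{prop:transfer}
  Fix $\gamma,k$ and a denominator $\Delta$ for $\tau$. Suppose that
  $\lambda>0$ and $\R(S_M)\ge2\lambda M$ for all $M\ge1$. For every $\eps>0$
  there is a $c$ with the following property. For all sufficiently large $n$,
  some bilinear map $T:\F^n\times\F^n\to\F^c$ has an algorithm of length
  $\ell$, with a single division by $\Delta(x_1)$, such that
  \[
    \QQ(T)>0\qquad\text{and}\qquad\QQ(T)\ge(\lambda/K-\eps)\,\ell.
  \]
\end{proposition}
\begin{proof}
  Choose $0<\theta<\lambda/3$ with
  $(\lambda-3\theta)/(K+2\theta)\ge\lambda/K-\eps$. Then choose integers, in
  this order,
  \[
    \beta\ge\frac{2d}{\theta},\qquad
    h\ge\frac{8\gamma(K+\lambda)^2\beta}{\theta},\qquad
    \mu\ge\frac{\lambda h^2}{\theta}.
  \]
  In particular $\mu>h^2$. These integers and $c=\mu\gamma$ do not depend on
  $n$, and the constants in $O(1)$ below may depend on them. Put
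  \[
    m=\lceil\beta n/\mu\rceil,\qquad M=\mu m,\qquad
    p=\lfloor n/2\rfloor,\qquad r=\lfloor2(\lambda-3\theta)M\rfloor.
  \]
  Fix $v_1,\dots,v_n$ so that the implication in
  Proposition~\ref{prop:sampling} holds for $\widehat S$, and define $T$ by
  \eqref{eq:T}. Since $2dn\le\theta M$, Lemma~\ref{lem:upper} gives an
  algorithm of length $\ell\le(K+2\theta)M$ for large $n$.

  We have $D=(k+K)M+r\le2(K+\lambda)M$ and $M=2\beta p+O(1)$. Thus
  \[
    \gamma\delta=\frac{\gamma D^2}{hp}+O(1)
    \le\frac{8\gamma(K+\lambda)^2\beta}{h}\,M+O(1)\le\theta M+O(1).
  \]
  Suppose that $2\QQ(T)\le r$. By Lemma~\ref{lem:polar}, the sample has rank
  at most $r$, so Lemma~\ref{lem:restore} applies. Using
  $\lambda h^2m\le\theta M$, we obtain
  \[
    2(\lambda-\theta)M\le2\lambda(\mu-h^2)m\le r+2\gamma\delta
    \le2(\lambda-2\theta)M+O(1).
  \]
  This is false for large $n$. Hence $2\QQ(T)\ge r+1$, and so
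  $\QQ(T)>(\lambda-3\theta)M$. The choice of $\theta$ gives the stated ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume $\eps<1$. Choose $j$ with $(2j-1)/(j+2)>2-\eps/2$, and take
  $\gamma$ from Proposition~\ref{prop:hankel}. Since $k/K\to1$ as
  $k\to\infty$, we can fix $k$ so that $\lambda=(2jk-K)/(j+2)$ satisfies
  $\lambda/K\ge2-\eps/2$. Lemma~\ref{lem:interpolation} supplies a
  denominator. Apply Proposition~\ref{prop:transfer} with $\eps/2$.
\end{proof}

\section{The two rank arguments behind the proof}\label{sec:rank}

\subsection{Removing short recurrences}\label{sec:hankel}

The output vectors in a decomposition of $S_M$ are linear functionals on
polynomials. Over $\F_q$ there are only finitely many linear recurrences of
bounded order, so one polynomial multiplier annihilates all the functionals
that satisfy such a recurrence. The others have Hankel matrices of large
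rank, to which we can apply Sylvester's rank inequality.

\begin{proof}[Proof of Proposition~\ref{prop:hankel}]
  Let $\pi$ be the product of all monic polynomials in $P_j$. For
  $0\le e\le j$ put
  \[
    \gamma_e=(j+1-e)(j+\deg\pi),\qquad
    I_e=\pi^eP_{\gamma_e},\qquad J_e=\pi^eP_{\gamma_e-j},
  \]
  and take $\gamma=\gamma_0$. Then
  $P_\gamma=I_0\supseteq I_1\supseteq\dots\supseteq I_j$. Every nonzero
  $u\in P_j$ divides $\pi$, and $\gamma_{e+1}+\deg\pi=\gamma_e-j$. Therefore
  \begin{equation}\label{eq:nested}
    I_{e+1}\subseteq uJ_e\subseteq I_e
    \qquad(0\ne u\in P_j,\ 0\le e<j).
  \end{equation}

  Let $S_M(v,v')=\sum_{s=1}^r a_s(v)b_s(v')w_s$. Call a term \emph{active} at
  level $e$ if $w_s$ does not vanish on $I_e$. Call it \emph{exceptional} at
  level $e<j$ if it is active and $w_s$ vanishes on $uJ_e$ for some nonzero
  $u\in P_j$. By \eqref{eq:nested}, an exceptional term is inactive at every
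  later level. Each term is thus exceptional at most once, and we can fix a
  level $e<j$ with at most $r/j$ exceptional terms.

  Let $r'\le r$ be the number of terms active at this level. Let $A$ and $B$
  be the matrices whose rows are their factors $a_s$ and $b_s$. For
  $f\in I_e$, the matrix of $S_M^f$ is
  \begin{equation}\label{eq:factor}
    A^{\T}\diag\bigl(w_s(f)\bigr)B.
  \end{equation}
  Taking $f=\pi^e$ and using \eqref{eq:slice} shows that $A$ and $B$ both have
  rank at least $2kM$.

  Choose $f_1,\dots,f_j\in J_e$ independently and uniformly. For each active
  term form the $j\times j$ matrix
  \[
    W_s=\bigl(w_s(z^{a-1}f_b)\bigr)_{1\le a,b\le j}.
  \]
  If the term is not exceptional, the $j$ functionals
  $f\mapsto w_s(z^{a-1}f)$ on $J_e$ are linearly independent, so $W_s$ is a
  uniform random matrix. Its corank is at most the number of nonzero vectors
  in its kernel, which has expectation $(q^j-1)q^{-j}<1$. The exceptional
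  terms have total corank at most $j\cdot r/j=r$. We can therefore fix
  $f_1,\dots,f_j$ so that the coranks of all the $W_s$ sum to at most $2r$.

  Let $N$ be the block matrix whose $(a,b)$ block is the matrix of
  $S_M^{z^{a-1}f_b}$. By \eqref{eq:nested} and \eqref{eq:factor},
  \[
    N=(\mathrm{Id}_j\otimes A)^{\T}\,W\,(\mathrm{Id}_j\otimes B),
  \]
  where $W$ is the direct sum of the $W_s$, up to a permutation of rows and
  columns. It has size $jr'$ and rank at least $jr'-2r$. Two applications of
  Sylvester's inequality give
  \begin{equation}\label{eq:sylvester}
    \rank N\ge2jkM+(jr'-2r)+2jkM-2jr'\ge4jkM-(j+2)r.
  \end{equation}

  On the other hand, $N$ is the direct sum of $M$ copies of the bilinear form
  \[
    \sum_a\phi_a\Bigl(z^{a-1}\sum_b f_bg'_b\Bigr)
    +\sum_b\phi'_b\Bigl(f_b\sum_a z^{a-1}g_a\Bigr)
  \]
  in $(g_a,\phi_a)_a\in V^j$ and $(g'_b,\phi'_b)_b\in V^j$. The first summand
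  depends on the second argument only through $\sum_b f_bg'_b\in P_K$. The
  second depends on the first argument only through
  $\sum_a z^{a-1}g_a\in P_K$. Each has rank at most $K$, so $\rank N\le2KM$.
  With \eqref{eq:sylvester}, this gives $(j+2)r\ge2M(2jk-K)$.
\end{proof}

\subsection{Extending a decomposition from a sample}\label{sec:sampling}

A direct union bound over decompositions of the sample would not work in our
application. Their factors have about $2pr$ coordinates, whereas the loss of
$\delta$ dimensions makes a sample less likely only by a factor $q^{p\delta}$.
Instead we show that a small part of a decomposition determines subspaces on
which an extension exists, and we count only these parts.

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
  Put $Z=X\oplus\F^r$, so that $\dim Z=D$. A \emph{record} consists of vectors
  \[
    w_1,\dots,w_r\in C,\qquad
    \alpha_1,\dots,\alpha_{\lfloor D/h\rfloor}\in Z,\qquad
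    \alpha'_1,\dots,\alpha'_h\in Z.
  \]
  There are at most $q^{rc+D^2/h+hD}=q^{p(\delta-1)}$ records. Each one
  determines a bilinear map $\Phi:Z\times Z\to C$,
  \[
    \Phi\bigl((v,a),(u,b)\bigr)=S(v,u)-\sum_{s=1}^r a_sb_sw_s,
  \]
  and the subspaces
  \begin{align*}
    Z_0&=\{\eta\in Z:\Phi(\alpha_i,\eta)=0\text{ for all }i\},&
    C_0&=\sum_{i=1}^h\Phi(\alpha'_i,Z_0),\\
    Y_*&=\{\eta\in Z_0:\Phi(\alpha'_i,\eta)=0\text{ for all }i\},&
    X_*&=\{\xi\in Z:\Phi(\xi,Y_*)\subseteq C_0\}.
  \end{align*}
  Let $X'$ and $Y'$ be the projections of $X_*$ and $Y_*$ to $X$. Choose
  linear sections $v\mapsto(v,a(v))\in X_*$ on $X'$ and
  $u\mapsto(u,b(u))\in Y_*$ on $Y'$. Since $\Phi(X_*,Y_*)\subseteq C_0$,
  \begin{equation}\label{eq:extension}
    S(v,u)\equiv\sum_{s=1}^r a_s(v)b_s(u)w_s\pmod{C_0}
    \qquad(v\in X',\ u\in Y').
  \end{equation}

  Say that a record \emph{covers} the sample if $v_1,\dots,v_p\in X'$ and
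  $v_{p+1},\dots,v_{2p}\in Y'$. If either subspace has codimension greater
  than $\delta$, this happens with probability at most $q^{-p\delta}$. So,
  with probability at least $1-q^{-p}$, both codimensions are at most $\delta$
  for every covering record. In view of \eqref{eq:extension}, it remains to
  show that a sample of rank at most $r$ is always covered by a record with
  $\dim C_0\le h^2$.

  Write $S(v_i,v_{p+j})=\sum_{s=1}^r a_{is}b_{js}w_s$ for $i,j\le p$, and use
  these $w_s$ to define $\Phi$. Put
  \[
    \xi_i=\bigl(v_i,(a_{is})_s\bigr),\qquad
    \eta_j=\bigl(v_{p+j},(b_{js})_s\bigr),
  \]
  and let $U\subseteq Z$ be the span of the $\xi_i$. Then
  \begin{equation}\label{eq:orthogonal}
    \Phi(U,\eta_j)=0\qquad(1\le j\le p).
  \end{equation}
  Begin with $Z_0=Z$. As long as some $\alpha\in U$ gives a map
  $\Phi(\alpha,\cdot):Z_0\to C$ of rank greater than $h$, take $\alpha$ as the
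  next $\alpha_i$ and replace $Z_0$ by the kernel of this map. Each step
  lowers $\dim Z_0$ by more than $h$, so there are at most
  $\lfloor D/h\rfloor$ steps. Set the unused $\alpha_i$ to zero.

  At the end, the maps $\Phi(\alpha,\cdot):Z_0\to C$ with $\alpha\in U$ form a
  linear space of maps of rank at most $h$. Lemma~\ref{lem:bounded} provides
  $\alpha'_1,\dots,\alpha'_h\in U$ for which $\Phi(U,Y_*)\subseteq C_0$. This
  completes the record. Every $\xi_i$ lies in $X_*$, and every $\eta_j$ lies
  in $Y_*$ by \eqref{eq:orthogonal}, so the record covers the sample. Finally,
  $C_0$ is a sum of $h$ subspaces of dimension at most $h$.
\end{proof}

\section{Dividing only by
\texorpdfstring{$x_1^q-x_1$}{a polynomial of degree q}}\label{sec:degree}

In this section $\gamma=2$, $k=q^2$, and $K=q^2+1$. The correlation map is
then a pair of bilinear forms.

\subsection{The interpolation points}

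\begin{lemma}\label{lem:points}
  For these parameters, $t^q-t$ is a denominator for $\tau$.
\end{lemma}
\begin{proof}
  Let $\Omega=\F+\F t$ and $\Pi(z)=\prod_{\zeta\in\Omega}(z-\zeta)$. Since
  $\Omega$ is an additive group, for every $\zeta\in\Omega$ we have
  \[
    \Pi'(\zeta)=\prod_{\omega\in\Omega\setminus0}\omega
    =\prod_{a\in\F^\times}a\cdot\prod_{b\in\F^\times}b\,(t^q-t)
    =(t^q-t)^{q-1}.
  \]
  For $f\in P_2$ and $g\in P_k$, the coefficient of $z^{q^2}$ in $fg$ is
  $f_1g_{k-1}$. The polynomial $fg-f_1g_{k-1}\Pi$ has degree less than $q^2$
  and agrees with $fg$ on $\Omega$. Interpolating it and applying $\phi$ gives
  \[
    (t^q-t)^{q-1}\phi(fg)
    =g_{k-1}\,\phi\bigl((t^q-t)^{q-1}\Pi\bigr)\,f_1
    +\sum_{\zeta\in\Omega}
      g(\zeta)\,\phi\Bigl(\frac{\Pi}{z-\zeta}\Bigr)\,f(\zeta).
  \]
  This is an identity \eqref{eq:scheme} with $q^2+1$ terms and $\rho=q-1$.
\end{proof}

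For $q=2$ the points are $0,1,t,t+1,\infty$, as in three-way Toom--Cook
multiplication in characteristic two~\cite{bodrato}.

\subsection{Counting the terms killed by restrictions}

It is well known that the rank of a pair of bilinear forms can be larger over
a small field; see Ja'Ja'~\cite{jaja}. The estimate we need follows from the
capacity inequality~\cite[Lemma~2.1]{wang}: a restriction of rank $r_0$ kills
at most $r-r_0$ terms of an $r$-term decomposition, because the surviving
terms decompose it.

\begin{lemma}\label{lem:pencil}
  For these parameters, $\R(S_M)\ge2(q^2+q)M$ for all $M\ge1$.
\end{lemma}
\begin{proof}
  Take a decomposition with output vectors $w_1,\dots,w_r\in P_2^*$. By
  \eqref{eq:slice}, at most $r-2kM$ of them vanish on any given
  one-dimensional subspace of $P_2$. There are $q+1$ such subspaces, and every
  $w_s$ vanishes on at least one. Hence $r\le(q+1)(r-2kM)$, which gives
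  $r\ge2kM(q+1)/q=2(q^2+q)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
  In the first part, the product of the divisors is a nonzero polynomial of
  degree less than $q$. It is therefore nonzero at some point with coordinates
  in $\F_q$, and Lemma~\ref{lem:strassen} applies with $E=\F_q$. For the
  second part, use Proposition~\ref{prop:transfer} with $\Delta=t^q-t$,
  $\lambda=q^2+q$, and $K=q^2+1$. Its hypotheses hold by
  Lemmas~\ref{lem:points} and~\ref{lem:pencil}.
\end{proof}

\section{Scope and limitations}\label{sec:limits}

As in Strassen's theorem, our algorithms compute in a rational function
field. They can be evaluated on inputs from any commutative $\F_q$-algebra in
which $\Delta(x_1)$ is a unit, but not on inputs from $\F_q$ itself. Every
counterexample has this feature: by Lemma~\ref{lem:strassen}, an algorithm
that can be evaluated at even one $\F_q$-point has length at least $\QQ(T)$.

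The systems are obtained by a random choice, which succeeds with probability
at least $1-q^{-\lfloor n/2\rfloor}$ once $n$ is large. We have not tried to
make $c$ or $n$ small. The results show that a lower bound for quadratic
algorithms over $\F_q$ need not hold for algorithms with divisions. They do
not decide whether divisions help for matrix or polynomial multiplication.

We also do not know whether $2$ is the best possible ratio, or whether
$\QQ(T)/\LL(T)$ is bounded at all. If the divisors are polynomials whose
degrees sum to less than $q^e$, then Lemma~\ref{lem:strassen} bounds the
saving by the rank of multiplication in $\F_{q^e}$ over $\F_q$, which is
$O(e)$ for fixed $q$~\cite{chudnovsky}. An unbounded saving by such
algorithms would require divisors of unbounded total degree.

\begingroup\raggedright
\begin{thebibliography}{99}

\bibitem{bs}
E.~Blais and C.~Seth.
Testing graph properties with the container method.
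In \emph{Proc.\ 64th IEEE Symposium on Foundations of Computer Science}, 2023.

\bibitem{bodrato}
M.~Bodrato.
Towards optimal Toom--Cook multiplication for univariate and multivariate
polynomials in characteristic 2 and 0.
In \emph{Arithmetic of Finite Fields}, LNCS 4547, pages 116--133, 2007.

\bibitem{bgtz}
R.~P. Brent, P.~Gaudry, E.~Thom\'e, and P.~Zimmermann.
Faster multiplication in $\mathrm{GF}(2)[x]$.
In \emph{Algorithmic Number Theory}, LNCS 5011, pages 153--166, 2008.

\bibitem{bc}
J.~Bri\"et and D.~Castro-Silva.
Random restrictions of high-rank tensors and polynomial maps.
arXiv:2212.13728.

\bibitem{bd}
M.~R. Brown and D.~P. Dobkin.
An improved lower bound on polynomial multiplication.
\emph{IEEE Trans.\ Comput.}, 29:337--340, 1980.

\bibitem{bk}
N.~H. Bshouty and M.~Kaminski.
Polynomial multiplication over finite fields: from quadratic to straight-line
complexity.
\emph{Comput.\ Complexity}, 15:252--262, 2006.

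\bibitem{bcs}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{chudnovsky}
D.~V. Chudnovsky and G.~V. Chudnovsky.
Algebraic complexities and algebraic curves over finite fields.
\emph{J.~Complexity}, 4:285--316, 1988.

\bibitem{flanders}
H.~Flanders.
On spaces of linear transformations with bounded rank.
\emph{J.~London Math.\ Soc.}, 37:10--16, 1962.

\bibitem{hk}
J.~E. Hopcroft and L.~R. Kerr.
On minimizing the number of multiplications necessary for matrix
multiplication.
\emph{SIAM J.~Appl.\ Math.}, 20:30--36, 1971.

\bibitem{hy}
P.~Hrube\v s and A.~Yehudayoff.
Arithmetic complexity in ring extensions.
\emph{Theory Comput.}, 7:119--129, 2011.

\bibitem{jaja}
J.~Ja'Ja'.
Computation of bilinear forms over finite fields.
\emph{J.~ACM}, 27:822--830, 1980.

\bibitem{kb}
M.~Kaminski and N.~H. Bshouty.
Multiplicative complexity of polynomial multiplication over finite fields.
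\emph{J.~ACM}, 36:150--170, 1989.

\bibitem{karam}
T.~Karam.
High-rank subtensors of high-rank tensors.
arXiv:2207.08030.

\bibitem{kw}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{shpilka}
A.~Shpilka.
Lower bounds for matrix product.
\emph{SIAM J.~Comput.}, 32:1185--1200, 2003.

\bibitem{strassen}
V.~Strassen.
Vermeidung von Divisionen.
\emph{J.~Reine Angew.\ Math.}, 264:184--202, 1973.

\bibitem{wang}
C.~Wang.
A lower bound of 21 for $3\times3$ matrix multiplication over $\mathbb F_2$.
arXiv:2609.06725, 2026.

\bibitem{winograd}
S.~Winograd.
On the number of multiplications necessary to compute certain functions.
\emph{Comm.\ Pure Appl.\ Math.}, 23:165--179, 1970.

\end{thebibliography}
\endgroup

\appendix

\section{Spaces of linear maps of bounded rank}\label{app:bounded}

Over a sufficiently large field, Flanders's argument~\cite{flanders} proves
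the following lemma with a single map of maximal rank. Allowing $h$ maps
removes the condition on the field.

\begin{lemma}\label{lem:bounded}
  Let $\mathcal A$ be a linear space of linear maps $Z_0\to C$ over any field,
  all of rank at most $h$. There are $A_1,\dots,A_h\in\mathcal A$ such that
  every member of $\mathcal A$ maps $\bigcap_i\ker A_i$ into $\sum_i\im A_i$.
\end{lemma}
\begin{proof}
  Choose $A_1,A_2,\dots\in\mathcal A$ for as long as possible, subject to
  $A_i$ not mapping $\bigcap_{l<i}\ker A_l$ into $\sum_{l<i}\im A_l$. It
  suffices to show that any such sequence has length $m\le h$, since a maximal
  one can then be padded with zeros.

  For each $i$, choose $\eta_i\in\bigcap_{l<i}\ker A_l$ and a functional
  $\psi_i$ vanishing on $\sum_{l<i}\im A_l$, with $\psi_i(A_i\eta_i)=1$. Then
  $\psi_a(A_i\eta_b)=0$ whenever $a>i$ or $b>i$. For
  $A=\sum_i\lambda_iA_i$, put
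  \[
    d_i=\det\bigl(\psi_a(A\eta_b)\bigr)_{i\le a,b\le m},\qquad d_{m+1}=1.
  \]
  The matrix defining $d_i$ does not involve $\lambda_1,\dots,\lambda_{i-1}$,
  and $\lambda_i$ occurs only in its top left entry. Hence $d_i$ is
  $\lambda_id_{i+1}$ plus a function of $\lambda_{i+1},\dots,\lambda_m$.
  We can choose $\lambda_m,\lambda_{m-1},\dots,\lambda_1\in\{0,1\}$ in turn so
  that every $d_i$ is nonzero. Then $m\le\rank A\le h$.
\end{proof}

\section{Eliminating divisions at a point}\label{app:strassen}

We include the classical argument~\cite{strassen} in order to identify its
exact hypothesis. For an algorithm without divisions, it also gives the
description of $\QQ$ by products of linear forms~\cite{winograd}.

\begin{lemma}[after Strassen]\label{lem:strassen}
  Let an algorithm of length $\ell$ compute a system $T$ of quadratic forms
  over $\F$. Let $E/\F$ be a finite extension, and suppose that every divisor
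  is defined and nonzero at a point $\alpha$ with coordinates in $E$. Then $T$
  lies in the $E$-span of $\ell$ products of linear forms over $E$. Moreover,
  $\QQ(T)\le r_E\,\ell$, where $r_E$ is the rank of multiplication in $E$ over
  $\F$. In particular, $\QQ(T)\le\ell$ if $E=\F$.
\end{lemma}
\begin{proof}
  Translate the variables by $\alpha$. Every divisor becomes a unit in the
  ring of power series over $E$, so every intermediate result is a power
  series. Write $u_i$ for the homogeneous part of degree $i$ of a series $u$.
  A product $w=uv$ and a quotient $w=u/v$ satisfy, respectively,
  \[
    w_2=u_0v_2+u_2v_0+u_1v_1,\qquad
    w_2=(u_2-w_0v_2-w_1v_1)/v_0.
  \]
  In both cases $w_2$ is a linear combination of earlier quadratic parts and
  one product of linear forms. By induction, all quadratic parts lie in the
  span of $\ell$ such products. Translation does not change the quadratic part
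  of $T$, which proves the first assertion.

  Fix an $\F$-basis of $E$ containing $1$. The coordinates of each of the
  $\ell$ products in this basis can be computed with $r_E$ products of linear
  forms over $\F$. The forms of $T$ are $\F$-linear combinations of these
  coordinates.
\end{proof}

\end{document}
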